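\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{$s$-wave Contacts of Fermi Gases in Arbitrary Quasi-one- and Quasi-two-dimensional Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a tight harmonic trap, a geometric factor converts the three-dimensional contact of a Fermi gas into a one- or two-dimensional one. This result relies on the separation of the center of mass and on a two-body form of the many-body wavefunction. It is natural to ask what replaces it in other traps, and how large its many-body error is. Here, we answer both questions starting from the $N$-body Schr\"odinger equation. The geometric factor is a lower bound on the ratio of the contacts in every state. We find the actual factor for any smooth confinement and unequal masses. The error is bounded by the density of atoms around a colliding pair, with no further dependence on $N$. For atoms of equal mass in a common trap, the factor is geometric at all energies only if the trap is harmonic. An arbitrarily weak quartic term changes it by factors of $1.46$ and $3.16$ at the split confinement-induced resonance. For the ground state in a harmonic trap, we also derive the whole crossover of the momentum tail with a controlled error.
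\end{abstract}

\maketitle

Much of what is known exactly about strongly interacting atomic gases is expressed through the contact. This one quantity fixes the tail of the momentum distribution, the number of close pairs and the response of the energy to the scattering length \cite{Tan,BP,ZL,WC}, as experiments have confirmed \cite{Jin}. Each dimension has its own contact and its own set of universal relations \cite{WC,BZ}.

A one-dimensional (1D) or two-dimensional (2D) gas is realized by confining a three-dimensional (3D) one \cite{Olshanii,Bergeman,Petrov}, and thus has two contacts. For a harmonic trap of frequency $\omega$ and length $d=\sqrt{2\hbar/(M\omega)}$, He and Zhou \cite{HZ} compared the momentum tails below and above $d^{-1}$ and found
\begin{equation}
C_{3D}=\pi d^2C_{1D},\qquad C_{3D}=\sqrt{\pi d^2}\,C_{2D}.\label{old}
\end{equation}
Valiente, Zinner and M\o lmer had obtained equivalent factors from the adiabatic relations \cite{VZM}. They also noted that the proportionality is lost near anharmonic resonances, which they described by a two-pole ansatz. Later works treated $p$-wave contacts \cite{HZp}, cigar-shaped Bose gases \cite{Decamp} and two atoms between 2D and 1D \cite{Bougas}, all in harmonic traps.

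Two ingredients underlie Eq.~(\ref{old}). The first is that the center of mass of a pair separates. This fails in anharmonic or species-dependent traps, where additional resonances appear \cite{Peano,Peng,Sala}. The second is that the many-body wavefunction takes a two-body form up to distances larger than $d$. This is an approximation, since virtual transverse excitations couple a pair to a third atom \cite{Chevy}. To our knowledge, its error has not been bounded. One may therefore ask what the relation between the contacts is when neither ingredient is assumed.

In this Letter, we derive that relation. Let $D=1,2$ be the number of free directions, and let $\phi_\sigma({\bf y})$ be the lowest transverse mode of component $\sigma=\uparrow,\downarrow$. Every state obeys
\begin{equation}
C_{3D}\ge A_0C_D,\qquad A_0^{-1}=\int d{\bf y}\,\phi_\uparrow^2\phi_\downarrow^2 .\label{ineq}
\end{equation}
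Pairs with energies below the first transverse excitation obey
\begin{equation}
C_{3D}=\int A(\epsilon)\,dC_D(\epsilon)+O(\sqrt\eta)\,C_{3D}.\label{main}
\end{equation}
Here $dC_D(\epsilon)$ is the contact at collision energy $\epsilon$, and $A(\epsilon)\ge A_0$ is an explicit two-body function. The parameter $\eta$ measures the number of other atoms within a distance $d$ of a colliding pair. The precise statement is Eq.~(\ref{theorem}), whose constant is independent of the particle numbers. For harmonic traps it yields Eq.~(\ref{old}) with a one-sided error $O(\eta)$. We then show that $A\equiv A_0$ singles out harmonic traps, and that Eq.~(\ref{old}) is unstable at the confinement-induced resonance. Finally, we derive the many-body momentum distribution on both sides of $d^{-1}$ and in between.

We consider $N_\uparrow+N_\downarrow$ fermions of masses $M_\sigma$, and set $\hbar=M=1$, where $M=2M_\uparrow M_\downarrow/(M_\uparrow+M_\downarrow)$. We write ${\bf r}=({\bf x},{\bf y})$, with $D$ free coordinates ${\bf x}$ and $s=3-D$ confined ones ${\bf y}$. The gas is described by
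\begin{equation}
H=\sum_i\Big(\frac{{\bf p}_i^2}{2M_{\sigma_i}}+h_{\sigma_i}\Big)
+4\pi a_{3D}\!\!\sum_{i\in\uparrow,j\in\downarrow}\!\!\delta({\bf r}_{ij})\frac{\partial(r_{ij}\,\cdot)}{\partial r_{ij}},
\end{equation}
where ${\bf p}=-i\nabla_{\bf x}$ and $h_\sigma=-\nabla_{\bf y}^2/(2M_\sigma)+V_\sigma({\bf y})-{\cal E}_\sigma$. The potentials $V_\sigma\ge0$ are smooth and tend to infinity, and they and their derivatives grow at most polynomially. The zero-point energy ${\cal E}_\sigma$ is subtracted so that $h_\sigma\phi_\sigma=0$. We denote the smaller of the two transverse gaps by $\Delta$, and define $d$ in any trap by $A_0=(\pi d^2)^{s/2}$.

As usual, the zero-range Hamiltonians are taken to be self-adjoint and bounded below, which excludes Efimov mass ratios (see Refs.~\cite{MS} for mathematical work on this point). The free directions are periodic, with a period $L$ much larger than all other lengths. We omit the periodic images of the kernels below, whose contributions fall faster than any power of $L$.

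When atoms $i$ and $j$ of opposite spins approach each other,
\begin{equation}
\Psi\longrightarrow\frac1{4\pi}\Big(\frac1{r_{ij}}-\frac1{a_{3D}}\Big)\xi_{ij},\label{BP}
\end{equation}
where $\xi_{ij}$ depends on the position of the pair and on the other atoms. Let atom 1 have spin up and atom 2 spin down, and write $\xi=\xi_{12}$ and ${\bf x}={\bf x}_1-{\bf x}_2$. An eigenstate of energy $E$ satisfies
\begin{eqnarray}
&&(K+H'-E)\Psi=\delta({\bf r}_{12})\,\xi+S,\label{pair}\\
&&S=\sum_{j\in\downarrow,\,j\ne2}\delta({\bf r}_{1j})\xi_{1j}+\sum_{i\in\uparrow,\,i\ne1}\delta({\bf r}_{i2})\xi_{i2}.\nonumber
\end{eqnarray}
Here $K={\bf p}_1^2/(2M_\uparrow)+{\bf p}_2^2/(2M_\downarrow)+h$, and $h=h_\uparrow+h_\downarrow$ acts on ${\bf y}_1,{\bf y}_2$. $H'$ is the full Hamiltonian of the other atoms, including their mutual interactions. Equation~(\ref{pair}) is exact, and is understood after projection on the eigenstates of $H'$.

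The low-dimensional wavefunction of the pair is the component of $\Psi$ along $\phi_\uparrow({\bf y}_1)\phi_\downarrow({\bf y}_2)$. In Eq.~(\ref{pair}) it has the source $\delta({\bf x})\langle u|\xi\rangle$, where $u({\bf y})=\phi_\uparrow({\bf y})\phi_\downarrow({\bf y})$ and the bracket integrates over the transverse position of the pair. Its singular part is therefore $\langle u|\xi\rangle$ times $-|{\bf x}|/2$ in 1D, or $-\ln|{\bf x}|/(2\pi)$ in 2D. The standard definitions of the contacts \cite{WC,BZ} give
\begin{equation}
C_{3D}=N_\uparrow N_\downarrow\|\xi\|^2,\quad
C_D=N_\uparrow N_\downarrow\|\langle u|\xi\rangle\|^2.\label{def}
\end{equation}
This $C_D$ agrees with that of Ref.~\cite{HZ} when the center of mass of the pair is in its lowest mode, which we do not assume. With $|0\rangle=\sqrt{A_0}\,|u\rangle$ and $\Pi=1-|0\rangle\langle0|$,
\begin{equation}
C_{3D}-A_0C_D=N_\uparrow N_\downarrow\|\Pi\xi\|^2 .\label{pyth}
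\end{equation}
This proves Eq.~(\ref{ineq}) at any density and temperature, in or out of equilibrium. The remaining task is to find $\Pi\xi$, which requires a bound on $S$.

The function $|\xi|^2/\|\xi\|^2$ is the probability distribution of the other atoms when a pair is in contact. Measure their positions from the pair. Let $\varrho_1({\bf r})$ and $\varrho_2({\bf r},{\bf r}')$ be the one- and two-body densities of either spin component in this distribution, and let $\bar\varrho_1,\bar\varrho_2$ be their transverse integrals. We define $n_*$ as the smallest number for which, everywhere and for both components,
\begin{equation}
\bar\varrho_m\le n_*^m,\qquad \varrho_m\le(n_*/d^s)^m,\qquad m=1,2,\label{nstar}
\end{equation}
and set $\eta=n_*d^D$. Unless atoms cluster in groups of three or more, one expects $n_*$ to be comparable to the mean density, so that $\eta\sim(k_Fd)^D$ with $k_F$ the Fermi momentum. The proofs do not use this expectation and require only $\eta\le1$.

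We fix an energy $\mu<\Delta$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on the shapes of the traps, the mass ratio and an upper bound on $\mu/\Delta$ smaller than one. Let $\tau$ denote the restriction to ${\bf y}_1={\bf y}_2$, and let $\Omega(t)=d^{-s}+t^{-s/2}$. By the Feynman-Kac formula, the kernel of $e^{-th_\sigma}$ lies between zero and $e^{{\cal E}_\sigma t}$ times the free kernel. Its diagonal also decreases with $t$. Hence
\begin{equation}
\big\|e^{-th_\sigma}|{\bf y}\rangle\big\|^2\lesssim\Omega(t),\qquad
\|\tau e^{-th}\|^2\lesssim\Omega(t).\label{heat}
\end{equation}
The second bound follows from the first by the Cauchy-Schwarz inequality in the coordinate of one atom.

Although $S$ contains of order $N_\uparrow+N_\downarrow$ terms, only nearby atoms contribute. To see this, consider
\begin{equation}
G=\sum_{j\ne2}\int d{\bf x}'\,\alpha({\bf x}_1-{\bf x}_j)\,\beta({\bf x}_2-{\bf x}')\,B\xi_{1j},
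\end{equation}
where atom 2 is at ${\bf x}'$ in $\xi_{1j}$, and $B$ acts on transverse coordinates only. Let $\|\cdot\|_{\bf x}$ be the norm at fixed ${\bf x}$, and $\|\cdot\|_{1}$, $\|\cdot\|_{2}$ the $L^1$ and $L^2$ norms. The Cauchy-Schwarz inequality bounds $\|G\|_{\bf x}^2$ by $\|B\|^2\|\beta\|_1$ times
\begin{equation*}
\sum_{j,j'\ne2}\int|\alpha({\bf x}_1-{\bf x}_j)\alpha({\bf x}_1-{\bf x}_{j'})\beta({\bf x}_2-{\bf x}')|\,|\xi_{1j}|^2 .
\end{equation*}
Measure ${\bf x}_1$, ${\bf x}'$ and ${\bf x}_{j'}$ from ${\bf x}_j$, and integrate over everything else. By antisymmetry, the terms with $j=j'$ produce $\|\xi\|^2\bar\varrho_1$, and those with $j\ne j'$ produce $\|\xi\|^2\bar\varrho_2$. Thus
\begin{equation}
\|G\|_{\bf x}^2\le\|B\|^2\|\beta\|_1^2\big(n_*\|\alpha\|_2^2+n_*^2\|\alpha\|_1^2\big)\|\xi\|^2.\label{count}
\end{equation}
The same bound holds for the second sum in $S$, and for any kernel dominated by $|\alpha\beta|$. It also holds at fixed ${\bf r}_{12}$ for functions $\alpha,\beta$ of all three coordinates, with $B=1$ and $n_*$ replaced by $n_*/d^s$.

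We apply this to $\tau e^{-tK}S$. For $t\le d^2$ we use the 3D version with free Gaussian kernels, for which $\|\alpha\|_1=\|\beta\|_1=1$ and $\|\alpha\|_2^2\lesssim t^{-3/2}$. For $t>d^2$ we use Eq.~(\ref{count}) itself, with $\|\alpha\|_2^2\lesssim t^{-D/2}$. In this case we write $e^{-th}=e^{-d^2h/2}e^{-(t-d^2)h}e^{-d^2h/2}$. Equation~(\ref{heat}), applied to the outer factors, gives $\|B\|\lesssim d^{-s}$. Moreover, $\Pi\tau$ annihilates the lowest mode of $h$, so in the presence of $\Pi$ the middle factor contributes $e^{-\Delta(t-d^2)}$. For all $t$ and ${\bf x}$ we obtain
\begin{equation}
\begin{split}
&\|\tau e^{-tK}S\|_{\bf x}+e^{\Delta t}\|\Pi\tau e^{-tK}S\|_{\bf x}\\
&\qquad\lesssim\big[d^{-s}\Omega(t)\,(n_*t^{-D/2}+n_*^2)\big]^{1/2}\|\xi\|.
\end{split}\label{Sbound}
\end{equation}

We can now solve for $\Pi\xi$. In the spirit of Ref.~\cite{ZL}, we expand $\xi$ in the eigenstates of $H'$, with energies $E'$, and in the pair momentum ${\bf P}={\bf p}_1+{\bf p}_2$. Each component is a function of ${\bf y}$ alone, and has the collision energy
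\begin{equation}
\epsilon=E-E'-\frac{P^2}{2(M_\uparrow+M_\downarrow)} .
\end{equation}
Both contacts are sums over these components. Let $I$ be any set of components with $E-E'\le\mu$, and let $C_{3D}(I)$ and $C_D(I)$ be their contributions. In the ground state, $I$ can contain all components if $\mu$ is the pair chemical potential, that is, $E$ minus the ground-state energy of $H'$.

On $I$, the operator $K+E'-E$ is at least $\Delta-\mu$ outside the lowest mode, and can be inverted there by an integral over imaginary time. The lowest mode drops out when $\Pi\tau$ is applied. Equation~(\ref{pair}) thus gives
\begin{equation}
\Pi\tau\Psi=\int_0^\infty\! dt\,\frac{e^{\epsilon t-x^2/4t}}{(4\pi t)^{D/2}}\,\Pi T_t\xi+J({\bf x}),
\end{equation}
where $T_t=\tau e^{-th}\tau^\dagger$ and $J=\int_0^\infty dt\,e^{t(E-E')}\Pi\tau e^{-tK}S$. We subtract $\Pi\xi/(4\pi|{\bf x}|)$, using $(4\pi|{\bf x}|)^{-1}=\int_0^\infty dt\,(4\pi t)^{-3/2}e^{-x^2/4t}$, and let ${\bf x}\to0$. Comparison with Eq.~(\ref{BP}) yields
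\begin{equation}
W(\epsilon)\,\xi=J(0),\label{STM}
\end{equation}
where
\begin{equation}
W(\epsilon)=\int_0^\infty\! dt\Big[\frac{\Pi}{(4\pi t)^{3/2}}-\frac{e^{\epsilon t}\,\Pi T_t}{(4\pi t)^{D/2}}\Big]-\frac{\Pi}{4\pi a_{3D}}.\label{W}
\end{equation}
This is an equation of the Skorniakov--Ter-Martirosian type \cite{STM}. For $D=1$, the integral is a projection of the two-body kernel of Peano {\it et al.} \cite{Peano}. It converges at small $t$ because, on smooth decaying functions \cite{Peano},
\begin{equation}
\begin{split}
T_t&=(4\pi t)^{-s/2}\,[1-tH_c+o(t)],\\
H_c&=-\frac{\nabla_{\bf y}^2}{2(M_\uparrow+M_\downarrow)}+\sum_\sigma(V_\sigma-{\cal E}_\sigma).
\end{split}\label{short}
\end{equation}

Let $W_\perp$ be the restriction of $W$ to the range of $\Pi$, and define
\begin{equation}
v(\epsilon)=-W_\perp^{-1}W|0\rangle,\quad A(\epsilon)=A_0\big(1+\|v(\epsilon)\|^2\big).\label{A}
\end{equation}
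Equation~(\ref{STM}) becomes $\Pi\xi=v\,\langle0|\xi\rangle+W_\perp^{-1}J(0)$. Since $e^{t(E-E')}\le e^{\mu t}$ on $I$, integrating Eq.~(\ref{Sbound}) over $t$ shows that the norm of $J(0)$ on $I$ is $\lesssim\sqrt\eta\,\|\xi\|/d$. The triangle inequality and Eq.~(\ref{pyth}) then give our main result,
\begin{equation}
\begin{split}
\bigg|\sqrt{C_{3D}(I)-A_0C_D(I)}-\Big[\int_I(A-A_0)\,dC_D\Big]^{1/2}\bigg|\\
\lesssim\Lambda\sqrt{\eta\,C_{3D}} .
\end{split}\label{theorem}
\end{equation}
Here $\Lambda=\sup_I\|W_\perp^{-1}\|/d$ is a two-body quantity, assumed finite. Equation~(\ref{main}) follows on multiplying by the sum of the two square roots. The proof applies unchanged to mixtures of eigenstates, including thermal states, if all squared norms and $|\xi|^2$ are averaged over the mixture.

A first consequence concerns the ground state for $0<-a_{3D}\ll d$. This range contains the entire low-dimensional crossover from Cooper pairs to dimers. The Feynman-Kac bound gives $\|T_t\|\le e^{({\cal E}_\uparrow+{\cal E}_\downarrow)t}(4\pi t)^{-s/2}$, and Eq.~(\ref{heat}) gives $\|\Pi T_t\|\lesssim d^{-s}e^{-\Delta t}$ for $t>d^2$. Hence $W_\perp\ge-1/(4\pi a_{3D})-O(1/d)$ for all $\epsilon\le\mu$, and $\Lambda\lesssim|a_{3D}|/d$. With Eq.~(\ref{short}) we also have $\|W|0\rangle\|\lesssim1/d$. Therefore, in every trap,
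\begin{equation}
C_{3D}=A_0C_D\big[1+O(a_{3D}^2/d^2)\big].
\end{equation}

For an isotropic harmonic trap with a common frequency, $a_{3D}$ need not be small. Separating the center of mass gives $T_t=A_0^{-1}(1-e^{-2\omega t})^{-s/2}e^{-\omega t\hat N_c}$, where $\hat N_c$ counts its quanta and $|0\rangle$ is its ground state. Thus $v=0$ and $W=\Pi\,w(\epsilon-\omega\hat N_c)$, with
\begin{equation}
w(\epsilon)=\int_0^\infty dt\,\frac{e^{-\epsilon_bt}-e^{\epsilon t}}{A_0(4\pi t)^{D/2}(1-e^{-2\omega t})^{s/2}} .\label{w}
\end{equation}
We have eliminated $a_{3D}$ in favor of the binding energy $\epsilon_b$ of the confined dimer \cite{Bergeman,Petrov}, which satisfies $w(-\epsilon_b)=0$. The function $w$ is decreasing. Every ground state with $\mu+\epsilon_b<\omega$ therefore obeys
\begin{equation}
0\le1-\frac{(\pi d^2)^{s/2}C_D}{C_{3D}}\lesssim\frac{\eta}{[d\,w(\mu-\omega)]^2}.\label{harm}
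\end{equation}
In a quasi-1D trap at fixed $n_*a_{1D}>0$, one has $a_{3D}\simeq-d^2/(2a_{1D})$ \cite{Olshanii}, and the error is $O(n_*^3d^3)$. In a quasi-2D trap with $a_{2D}\gg d$, one has $d/|a_{3D}|\sim\ln(a_{2D}/d)$ \cite{Petrov}, and the error is $O(n_*d^2/\ln^2(a_{2D}/d))$.

No other trap has $A\equiv A_0$ when $M_\uparrow=M_\downarrow$ and $V_\uparrow=V_\downarrow=V$. Suppose that $A(\epsilon)=A_0$ on an interval of $\epsilon$, for a single $a_{3D}\ne0$. Then $W(\epsilon)|0\rangle=0$ on this interval. This vector is the Laplace transform of $-(4\pi t)^{-D/2}\Pi T_t|0\rangle$, so $\Pi T_t|0\rangle=0$ for all $t$. By Eq.~(\ref{short}), $u=\phi^2$ is an eigenfunction of $H_c$. Using $2(V-{\cal E})=\nabla^2\phi/\phi$, we find
\begin{equation}
H_c\,\phi^2=\tfrac12\,\phi^2\,\nabla^2\ln\phi ,
\end{equation}
so $\nabla^2\ln\phi$ is constant. Since $\phi$ is bounded, $\ln\phi$ minus a suitable multiple of $y^2$ is a harmonic function bounded above by a quadratic. By Liouville's theorem it is a polynomial of degree at most two. Hence $\phi$ is Gaussian and $V$ is quadratic. Conversely, the center of mass separates for every quadratic $V$, isotropic or not, and then $v=0$.

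The deviation from $A_0$ can be large in quasi-1D traps. Define
\begin{equation}
{\cal M}=\int_0^\infty dt\Big[\frac1{(4\pi t)^{3/2}}-\frac{T_t-|u\rangle\langle u|}{(4\pi t)^{1/2}}\Big]\label{M}
\end{equation}
and ${\cal R}=[{\cal M}-1/(4\pi a_{3D})]^{-1}$. The spectrum of ${\cal M}$ is discrete, and the 1D scattering length is $a_{1D}=2A_0/\langle0|{\cal R}|0\rangle$ \cite{Peano}. Since $W(0)=\Pi{\cal R}^{-1}$, the vector $|0\rangle+v$ is parallel to ${\cal R}|0\rangle$, and
\begin{equation}
A(0)=A_0\frac{\langle0|{\cal R}^2|0\rangle}{\langle0|{\cal R}|0\rangle^2}=2\pi\frac{\partial a_{1D}}{\partial(-1/a_{3D})}.
\end{equation}
This is just the factor needed to turn $dE/d(-1/a_{3D})=C_{3D}/(4\pi)$ into $dE/da_{1D}=C_{1D}/2$. Each eigenspace of ${\cal M}$ that overlaps $|0\rangle$ produces a confinement-induced resonance, $a_{1D}=0$. At that point $A_0/A(0)$ is the weight of $|0\rangle$ in the eigenspace. The factors at all the resonances therefore obey the sum rule
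\begin{equation}
\sum_{\rm resonances}\frac1{A(0)}=\frac1{A_0}.\label{sum}
\end{equation}
Between two resonances $\langle0|{\cal R}|0\rangle$ passes through zero, and $A(0)$ diverges.

As an example, take equal masses and $V=\omega^2y^2/2+4g\omega^3y^4$ with $0<g\ll1$. To first order in $g$, only the oscillator states $|l,j\rangle$ without angular momentum are needed. Here $l$ and $j$ are the radial quantum numbers of the center of mass and of the relative motion. Between these states,
\begin{equation}
h/(2\omega)=l+j+g\,(X^2+4XY+Y^2-8),
\end{equation}
where $X=\omega|{\bf y}_1+{\bf y}_2|^2/2$ and $Y=\omega|{\bf y}_1-{\bf y}_2|^2/2$. The Laguerre recursion gives the tridiagonal matrix $X_{ll}=2l+1$, $X_{l,l+1}=-(l+1)$, and likewise for $Y$. All relative states have the same amplitude $(\pi d^2)^{-1/2}$ at the origin. The matrix of $\pi d^2(T_t-|u\rangle\langle u|)$ is thus
\begin{equation}
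Q_{ll'}=\sum_{j,j'}\langle l,j|\varphi(h/2\omega)|l',j'\rangle,
\end{equation}
where $\varphi(q)=e^{-zq}$ for $q>1/2$, $\varphi(q)=0$ otherwise, and $z=2\omega t$.

At $g=0$, $Q$ is diagonal and $Q_{00}=Q_{11}=\sum_{q\ge1}\varphi(q)$. The resonance of Ref.~\cite{Olshanii} is thus degenerate with that of a dimer with an excited center of mass, a degeneracy that non-separable traps are known to lift \cite{Peano}. The first-order change of $\varphi(h/2\omega)$ between levels $q$ and $q'$ is the perturbation times $[\varphi(q)-\varphi(q')]/(q-q')$, or times $\varphi'(q)$ if $q=q'$. Collecting the terms of each level gives
\begin{eqnarray}
\delta Q_{10}&=&g\sum_{q\ge1}\big[4\varphi+4q\varphi'\big],\\
\delta Q_{00}&=&g\sum_{q\ge1}\big[(12q+14)\varphi+(6q^2+14q)\varphi'\big],\nonumber\\
\delta Q_{11}&=&g\sum_{q\ge1}\big[(12q+18)\varphi+(6q^2+18q-4)\varphi'\big].\nonumber
\end{eqnarray}
In terms of $b(z)=z/(e^z-1)$, we have $\delta Q_{10}=4gb'$ and $\delta Q_{11}-\delta Q_{00}=4g(b'+b)$. The integrals of $b'$ and $b$ with the weight $(\pi z)^{-1/2}$ are $\zeta_{1/2}/2$ and $\zeta_{3/2}/2$, where $\zeta_{1/2}=-1.4604$ and $\zeta_{3/2}=2.6124$ are values of the Riemann zeta function. Up to a multiple of the identity, Eq.~(\ref{M}) in the degenerate subspace becomes
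\begin{equation}
{\cal M}=-\frac{g}{2\pi d}\begin{pmatrix}0&\zeta_{1/2}\\ \zeta_{1/2}&\zeta_{1/2}+\zeta_{3/2}\end{pmatrix}+O(g^2).
\end{equation}
The eigenvectors of this matrix do not depend on $g$. At the two resonances, as $g\to0$,
\begin{equation}
\frac{A_0}{A(0)}\to\frac12\pm\frac{\zeta_{1/2}+\zeta_{3/2}}{2\sqrt{(\zeta_{1/2}+\zeta_{3/2})^2+4\zeta_{1/2}^2}},
\end{equation}
so that $A(0)\to1.46\,\pi d^2$ and $3.16\,\pi d^2$. These two values exhaust Eq.~(\ref{sum}). At resonance, the low-energy limit and the harmonic limit therefore do not commute.

It remains to connect the contacts to the momentum distribution without assuming a two-body form of $\Psi$. We do so for the ground state with equal masses in an isotropic harmonic trap. Let $n_\uparrow({\bf p})$ be the momentum distribution integrated over the confined directions, normalized by $\int d{\bf p}\,n_\uparrow/(2\pi)^D=N_\uparrow$. Let $H''$ be the Hamiltonian of all atoms except atom 1, and let $\mu_\uparrow$ be $E$ minus its ground-state energy. The many-body momentum scale is $k_*$, where $k_*^2=\max(n_*^{2/D},\mu,\mu_\uparrow,\epsilon_b)$. Fix any smooth real function $f\neq0$ supported in $1\le|{\bf p}|\le2$, on which the constants may now depend. We claim that, for $k_*d\ll1$ and all $k\gg k_*$,
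\begin{equation}
\frac{\int d{\bf p}\,f^2({\bf p}/k)\,n_\uparrow({\bf p})}{C_{3D}\int d{\bf p}\,f^2({\bf p}/k)\,{\cal F}(p)}=1+O\big[(k_*/k)^{D/3}+\eta\big],\label{nk}
\end{equation}
uniformly in the particle numbers, where
\begin{equation}
{\cal F}(p)=\frac1{A_0}\int_0^\infty dt\,\frac{t\,e^{-p^2t}}{(1-e^{-4t/d^2})^{s/2}} .\label{F}
\end{equation}

To prove this, let $\Phi=f({\bf p}_1/k)\Psi$, so that the numerator is $(2\pi)^DN_\uparrow\|\Phi\|^2$. Since $K\ge k^2/2\gg\mu$ on the support of $f$, Eq.~(\ref{pair}) can be inverted there in all modes. The source $\delta({\bf r}_{12})\xi$ contributes
\begin{equation}
\Theta=\int_0^\infty dt\,e^{-t(H'-E)}f({\bf p}_1/k)\,e^{-tK}\delta({\bf r}_{12})\,\xi\label{Theta}
\end{equation}
to $\Phi$, and $S$ contributes the rest. The kernel $\alpha_t$ of $f({\bf p}/k)e^{-tp^2/2}$ satisfies $|\alpha_t({\bf x})|\lesssim k^D(1+k|{\bf x}|)^{-6}e^{-tk^2/3}$, by integration by parts. We use $\|e^{-t(H'-E)}\|\le e^{\mu t}$ and Eq.~(\ref{heat}). Young's inequality for $\Theta$, and Eq.~(\ref{count}) for the rest, then give
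\begin{equation}
\|\Theta\|_{\bf x}^2\lesssim\frac{k^DZ}{(1+k|{\bf x}|)^{12}},\qquad
\|\Phi-\Theta\|_{\bf x}^2\lesssim n_*Z,\label{near}
\end{equation}
where $Z=k^{D-4}\Omega(k^{-2})\|\xi\|^2$. The time integrands are no more singular than $t^{-3/4}$.

Next we show that a fast atom almost always has exactly one partner nearby. Let $\ell=k^{-2/3}k_*^{-1/3}$, let $\nu$ count the spin-down atoms with $|{\bf x}_1-{\bf x}_j|<\ell$, and let $\chi$ be the indicator of $|{\bf x}|<\ell$. Antisymmetry gives
\begin{equation}
\|\Phi\|^2=\|1_{\nu=0}\Phi\|^2+N_\downarrow\|\chi\,\nu^{-1/2}\Phi\|^2.\label{split}
\end{equation}
We bound the cases $\nu=0$ and $\nu\ge2$ by the weighted-norm method of Davies \cite{Davies}. Let $U>0$ be symmetric in the identical atoms of $H''$, with total gradient $|\nabla\ln U|\le k/4$ in their coordinates. The zero-range interaction enters the energy functional through surface terms without derivatives. Therefore ${\rm Re}\langle U^2\psi|H''|\psi\rangle=\langle U\psi|H''|U\psi\rangle-\|\psi\nabla U\|^2/2$. Applying this to the time derivative of $\|Ue^{-tH''}\psi\|^2$ gives
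\begin{equation}
\|Ue^{-t(H''-E)}\psi\|\le e^{t(\mu_\uparrow+k^2/32)}\|U\psi\|.\label{Davies}
\end{equation}
The same holds for $H'$, with $\mu$ in place of $\mu_\uparrow$.

For $\nu=0$ we use the Schr\"odinger equation of atom 1 alone,
\begin{equation*}
\Phi=\int_0^\infty\! dt\,e^{-t(H''-E)}\sum_{j\in\downarrow}\alpha_t({\bf x}_1-{\bf x}_j)\langle{\bf y}_1|e^{-th_\uparrow}|{\bf y}_j\rangle\,\xi_{1j},
\end{equation*}
and take $U=1+(k/4)\min_{j\in\downarrow}|{\bf x}_1-{\bf x}_j|$. Only the nearest atom contributes to $\nabla U$, so Eq.~(\ref{Davies}) applies for any $N_\downarrow$. In each term, $U|\alpha_t|$ is at most $\tilde\alpha_t=(1+k|{\bf x}_1-{\bf x}_j|)|\alpha_t|$. The argument that led to Eq.~(\ref{count}) bounds the squared norm of the weighted sum by a constant times $N_\downarrow\Omega(t)(\|\tilde\alpha_t\|_2^2+n_*\|\tilde\alpha_t\|_1^2)\|\xi\|^2$. Hence $\|U\Phi\|^2\lesssim N_\downarrow Z$, and $\|1_{\nu=0}\Phi\|^2\lesssim N_\downarrow Z/(k\ell)^2$.

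For $\nu\ge2$ we take $U=\max_{j}e^{-|{\bf x}_1-{\bf x}_j|/\ell}$ in Eq.~(\ref{Theta}), where $j$ runs over the spin-down atoms other than atom 2. Bounding the maximum in $U^2$ by a sum gives $\|U\xi\|^2\lesssim n_*\ell^D\|\xi\|^2$, for any displacement of ${\bf x}_1$ from the pair. The estimate of $\Theta$ in Eq.~(\ref{near}) then acquires this factor, and $\|\chi1_{\nu\ge2}\Theta\|^2\lesssim\|U\Theta\|^2\lesssim n_*\ell^DZ$. Together with Eq.~(\ref{near}), this shows that
\begin{equation*}
\|\chi\,\nu^{-1/2}\Phi-\Theta\|\lesssim\sqrt Z\,\big[(n_*\ell^D)^{1/2}+(k\ell)^{-2}\big].
\end{equation*}
With our choice of $\ell$, Eq.~(\ref{split}) becomes
\begin{equation}
\big|\,\|\Phi\|^2-N_\downarrow\|\Theta\|^2\big|\lesssim N_\downarrow Z\,(k_*/k)^{D/3}.\label{PhiTheta}
\end{equation}

Finally, Eq.~(\ref{Theta}) gives exactly
\begin{equation*}
\|\Theta\|^2=\!\int\!\frac{d{\bf p}}{(2\pi)^D}f^2\!\int_0^\infty\!\! dt\,t\,\langle\xi|e^{-t[({\bf p}-{\bf P}/2)^2-\epsilon]}T_t|\xi\rangle .
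\end{equation*}
The operator is diagonal in $E'$, ${\bf P}$ and $\hat N_c$, and the square bracket is at least $k^2/3$. Components carrying a given fraction of $\|\xi\|^2$ thus contribute at most a constant times that fraction of $Z$. By Eq.~(\ref{harm}), those with $\hat N_c>0$ carry a fraction $O(\eta)$.

Now consider the components with $\epsilon<-\lambda$, where $\lambda=k_*^{4/3}k^{2/3}$. Here the lowest mode can be inverted too, so Eq.~(\ref{STM}) holds without $\Pi$,
\begin{equation*}
w(\epsilon-\omega\hat N_c)\xi=\!\int_0^\infty\!\! dt\,e^{t(E-E'-P^2/8)}\,\tau e^{-t(K-P^2/8)}S\big|_{{\bf x}=0}.
\end{equation*}
On these components $E-E'-P^2/8\le(\mu-\lambda)/2\le-\lambda/4$. The kernel of $e^{-t(K-P^2/8)}$ is at most $2^{D/2}$ times that of $e^{-tK}$, so Eq.~(\ref{Sbound}) still applies. The right side thus has norm $\lesssim\sqrt{n_*}\,\lambda^{D/4-1}\Omega(1/\lambda)\|\xi\|$. On the left side, $w\ge w(-\lambda)\gtrsim\lambda^{D/2-1}\Omega(1/\lambda)$, as the range $1<\lambda t<2$ in Eq.~(\ref{w}) shows. These components therefore carry a fraction $\lesssim n_*/\lambda^{D/2}\le(k_*/k)^{D/3}$.

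All remaining components have $\hat N_c=0$, $|\epsilon|\le\lambda$ and $P^2\le8\lambda$. For them the square bracket is $p^2[1+O(\sqrt\lambda/k)]$, and the time integral is ${\cal F}(p)$ up to a relative error $O[(k_*/k)^{2/3}]$. Since $\|\xi\|^2\int d{\bf p}\,f^2{\cal F}$ is comparable to $Z$, Eq.~(\ref{PhiTheta}) now proves Eq.~(\ref{nk}).

In a quasi-1D trap, Eq.~(\ref{F}) is the trigamma function,
\begin{equation}
{\cal F}(p)=\frac{d^2}{16\pi}\,\psi^{(1)}\Big(\frac{p^2d^2}{4}\Big).
\end{equation}
It changes from $1/(\pi d^2p^4)$ for $pd\ll1$ to $1/(4\pi p^2)$ for $pd\gg1$. In a quasi-2D trap, ${\cal F}$ changes from $1/(\sqrt\pi\,d\,p^4)$ to $1/(4p^3)$. In both cases the large-$p$ form is the transverse integral of the 3D tail. By Eq.~(\ref{harm}), the small-$p$ form gives $C_D/p^4$, so the contact defined in Eq.~(\ref{def}) is the one measured at intermediate momenta. The crossover between the two tails, computed numerically for two atoms in Ref.~\cite{HZ}, is thereby established for smooth averages of $n_\uparrow({\bf p})$ at any particle number.

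In conclusion, we have related the 3D and low-dimensional contacts of a Fermi gas in a general transverse trap, with an error bound that is uniform in the particle number at fixed $n_*$. The geometric factor is a universal lower bound, which harmonic traps attain up to $O(\eta)$ and which even nearly harmonic traps can far exceed. We have not bounded $n_*$ by the mean density from first principles, nor optimized the error exponents. For excited states, Eq.~(\ref{theorem}) controls only the pairs below the transverse gap. Progress on these points would extend the present relations further into the dimensional crossover.

\end{document}
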